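\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mco}{\mathcal O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the stability of rotating states]{A Short Proof of the Stability of Rotating States for Self-Propelled Swarms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$ self-propelled particles in the plane that attract one another linearly: $\ddot r_k=(1-|\dot r_k|^2)\dot r_k-\frac{A^2}{n}\sum_{m=1}^n(r_k-r_m)$. Kolon, Medynets and Popovici proved that all rotating states of this system are stable, and that nearby solutions converge to rotating states. We give a short, elementary proof of their theorem. It rests on one explicit polynomial Lyapunov function and one inequality, and it treats degenerate and non-degenerate states together. No eigenvalues or center manifolds are needed. The same function gives the rates of convergence, which are exponential for odd $n$, and either exponential or of exact order $1/\sqrt t$ for even $n$.
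\end{abstract}

\maketitle

\section{Introduction}

Rotation about a common center is one of the basic patterns formed by interacting self-propelled agents \cite{DCBC}. This note concerns the stability of that pattern for $n\ge2$ identical agents in the plane, coupled through a quadratic potential. In suitable units of time and length, the positions $r_k\in\mathbb C$ satisfy
\begin{equation}\label{eqModel}
\ddot r_k=(1-|\dot r_k|^2)\dot r_k-A^2(r_k-R),\qquad R=\frac1n\sum_{m=1}^n r_m,
\end{equation}
where $A>0$ is a constant.

\begin{definition}
A \emph{rotating state} with center $R_0\in\mathbb C$ and phases $\theta_{0,k}$ is a solution of \eqref{eqModel} of the form
\[
r^*_k(t)=R_0+\frac1A e^{i\theta_{0,k}}e^{iAt},\qquad\text{where }\sum_{k=1}^n e^{i\theta_{0,k}}=0.
\]
It is \emph{degenerate} if all the points $e^{i\theta_{0,k}}$ lie on one line through the origin. In that case $n$ is even, and there are two antipodal clusters of $n/2$ agents.
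\end{definition}

Complex conjugation preserves \eqref{eqModel}, so clockwise rotation needs no separate discussion. We measure the distance between two solutions at time $t$ by
\[
\dist_t(r,r^*)=\max_k\,\max\big\{|r_k(t)-r_k^*(t)|,\ |\dot r_k(t)-\dot r_k^*(t)|\big\}.
\]
Our aim is a simple proof of the main theorem of Kolon, Medynets and Popovici \cite[Theorem 1.2]{KMP}. We obtain it in the following quantitative form.

\begin{theorem}\label{ThmMain}
There are constants $\delta_0,C>0$, depending only on $n$ and $A$, with the following property. Let $r^*$ be any rotating state, with center $R_0$ and phases $\theta_{0,k}$, and let $r$ be a solution of \eqref{eqModel} with $\dist_0(r,r^*)\le\delta\le\delta_0$. Then
\[
\dist_t(r,r^*)\le C\sqrt\delta\quad\text{for all }t\ge0.
\]
Moreover, there is a rotating state $r^\infty$, whose center and phases satisfy $|R_\infty-R_0|\le C\sqrt\delta$ and $|e^{i\theta_{\infty,k}}-e^{i\theta_{0,k}}|\le C\sqrt\delta$, such that
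\[
\dist_t(r,r^\infty)\le \frac{C}{\sqrt t}\quad\text{for all }t>0.
\]
\end{theorem}

The $\epsilon$--$\delta$ statement of \cite{KMP}, with one $\delta$ serving all rotating states, follows by taking $\delta\le\delta_0$ with $C\sqrt\delta<\epsilon$.

The only earlier proof known to us is that of \cite{KMP}. It passes to a rotating frame, locates the spectrum of the Jacobian by a computer-assisted Routh--Hurwitz calculation, and identifies the center manifold at a non-degenerate state. At a degenerate state there is an additional neutral direction. That case is handled with a new approximation scheme for center manifolds, two Lyapunov functions for the reduced flow, and an oscillatory integral for the center of mass. The rates of convergence in Section \ref{SecRates} were also first identified in \cite{KMP}. We keep the idea of the rotating frame, but use none of the results of that paper.

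Other aspects of \eqref{eqModel} are treated in \cite{MP}, where the agents are shown to stay within a bounded distance of $R$, and in \cite{Popovici}, where translating states are shown to be stable. Both papers use the differentiated equations of motion, as we do. For other potentials, the linear stability of uniformly spaced mills is studied in \cite{ABCB}, and their stability under rotationally symmetric perturbations in \cite{CKRT}. The nonlinear stability of flocks is studied in \cite{CHM}.

The general ideas behind our proof are classical. Using the squared length of the vector field as a Lyapunov function is Krasovskii's method \cite{Krasovskii}. Bounding the length of a trajectory by a fractional power of a Lyapunov function is due to \L ojasiewicz \cite{Lojasiewicz}; see \cite{AK} for the application to stability. Haraux and Jendoubi \cite{HJ} carried this argument over to damped second-order systems by adding a cross term to the energy; see also \cite{BBJ}. Their theorem does not cover \eqref{eqModel}, in which slow agents gain energy. What is new here is the particular function \eqref{eqL} and the integrality argument of Lemma \ref{LemmaLoj}.

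\subsection{Outline of the paper.}
In Section \ref{SecVariables} we introduce the speed $\xi$ of the swarm as seen from the rotating frame, and a quantity $\eta\ge\xi$ that vanishes on rotating states. In Section \ref{SecInequality} we prove that $\eta^{3/2}\le C\xi$. In Section \ref{SecStability} we write down a function $L$ comparable to $\eta^2$ with $\dot L\le-\xi^2/2$. These two facts make $\int_0^\infty\xi\,dt$ small, and Theorem \ref{ThmMain} follows. Section \ref{SecRates}, which is not needed for the theorem, determines the rates.

\section{Change of Variables near the Rotating States}\label{SecVariables}

Put $a=1/A$ and replace $r_k(t)$ by $Ar_k(t/A)$. This affects only the constants in Theorem \ref{ThmMain}, and the rotating states become $R_0+e^{i\theta_{0,k}}e^{it}$. In terms of
\[
x_k=r_k-R,\qquad v_k=\dot r_k,\qquad V=\frac1n\sum_k v_k,\qquad s_k=1-|v_k|^2,
\]
the equations of motion read
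\begin{equation}\label{eqxv}
\dot x_k=v_k-V,\qquad \dot v_k=as_kv_k-x_k,\qquad \sum_kx_k=0.
\end{equation}

\subsection*{Notation}
For $u,v\in\mathbb C$ we write $\ip uv=\operatorname{Re}(\bar uv)$. A letter without its index denotes the corresponding $n$-tuple, and $|\cdot|$ is the Euclidean norm. The positive constants $c,C$ may change from line to line. They, and the constants implied by $\mco(\cdot)$, depend only on $n$ and $a$.

\medskip

The deviation from uniform rotation is measured by
\[
z_k=\dot x_k-ix_k,\qquad w_k=\dot v_k-iv_k.
\]
Up to the factor $e^{-it}$, these are the derivatives of $e^{-it}x_k$ and $e^{-it}v_k$. By \eqref{eqxv}, they are polynomial functions of the real and imaginary parts of $x$ and $v$. We split $w_k$ into components along and across $v_k$ by setting
\[
p_k=\ip{v_k}{w_k},\qquad q_k=\ip{iv_k}{w_k},\qquad\text{so that }\ \bar v_kw_k=p_k+iq_k.
\]

\begin{lemma}\label{LemmaIdentities}
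Every solution satisfies $\sum_kz_k=0$ and
\begin{equation}\label{eqBalance}
as_kv_k=iV+w_k+iz_k.
\end{equation}
Furthermore,
\begin{gather}
\dot s_k=-2p_k,\qquad \dot z_k=w_k-\frac1n\sum_mw_m,\qquad \dot w_k=-z_k-2ap_kv_k+as_kw_k,\label{eqszw}\\
\dot p_k=q_k-\ip{v_k}{z_k}+a(3s_k-2)p_k+|w_k|^2,\label{eqp}\\
\dot q_k=-p_k-\ip{iv_k}{z_k}+as_kq_k.\label{eqq}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eqxv}, $z_k=v_k-V-ix_k$ and $w_k=as_kv_k-x_k-iv_k$. This gives the first two claims. Next, $\dot s_k=-2\ip{v_k}{w_k+iv_k}=-2p_k$, and
\begin{align*}
\dot z_k&=(\dot v_k-iv_k)-(\dot V-iV),\\
\dot w_k&=(a\dot s_kv_k+as_k\dot v_k-\dot x_k)-i(as_kv_k-x_k)=a\dot s_kv_k+as_kw_k-z_k,
\end{align*}
which is \eqref{eqszw}. Finally, \eqref{eqp} and \eqref{eqq} are the real and imaginary parts of
\[
\frac d{dt}(\bar v_kw_k)=(\bar w_k-i\bar v_k)w_k-\bar v_kz_k-2a(1-s_k)p_k+as_k\bar v_kw_k.\qedhere
\]
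\end{proof}

Define $\xi,\eta\ge0$ by
\[
\xi^2=|w|^2+|z|^2,\qquad \eta^2=\xi^2+|s|^2.
\]
Both vanish on every rotating state. From now on we work in the region $\eta\le\frac12$. There $\frac12\le|v_k|^2\le\frac32$, so $p_k,q_k=\mco(\xi)$, and \eqref{eqBalance} gives
\begin{equation}\label{eqV}
|V|\le C\eta,\qquad \eta\le C(|V|+\xi),\qquad \ip V{v_k}=\mco(\xi).
\end{equation}
For the last estimate, take the inner product of \eqref{eqBalance} with $iv_k$.

\section{A \L ojasiewicz-Type Inequality}\label{SecInequality}

If $\xi$ is much smaller than $|V|$, then \eqref{eqBalance} forces every velocity to lie near one of the two unit vectors $\pm iV/|V|$. We show that if $\xi$ is much smaller than $|V|^{3/2}$, then all the velocities miss these unit vectors on the same side. This is impossible, because their sum is orthogonal to $iV$.

\begin{lemma}\label{LemmaLoj}
There is $\eta_1\in(0,\frac12]$, depending only on $n$ and $a$, such that $\eta^{3/2}\le C\xi$ whenever $\eta\le\eta_1$.
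\end{lemma}

\begin{proof}
By \eqref{eqV}, it suffices to show that $|V|^{3/2}\le C\xi$ when $V\ne0$. A rotation of the plane changes none of $s,\xi,\eta$, so we may assume that $\nu=iV$ is a positive real number. Write $v_k=b_k+ih_k$ with $b_k,h_k$ real. Since $\sum_kv_k=nV$ is purely imaginary,
\begin{equation}\label{eqSumb}
\sum_kb_k=0.
\end{equation}
The last estimate in \eqref{eqV} says that $h_k=\mco(\xi/\nu)$. The real part of \eqref{eqBalance} says that $as_kb_k=\nu+\mco(\xi)$. As $1-b_k^2=s_k+h_k^2$, we get
\begin{equation}\label{eqb}
1-b_k^2=s_k+\mco(\xi^2/\nu^2),\qquad ab_k(1-b_k^2)=\nu+\mco(\xi+\xi^2/\nu^2).
\end{equation}

Suppose that $\xi\le\kappa\nu^{3/2}$, where $0<\kappa\le1$. Since $\nu\le C\eta$, the right-hand sides in \eqref{eqb} are then $\mco(\eta)$ and $\nu(1+\mco(\kappa))$. Hence, if $\kappa$ and $\eta_1$ are small enough in terms of $n$ and $a$,
\[
|1-b_k^2|<\frac1n\quad\text{and}\quad b_k(1-b_k^2)>0\qquad\text{for all }k.
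\]
By the second inequality, either $0<b_k<1$ or $b_k<-1$. In both cases
\[
0<\sgn b_k-b_k\le|1-b_k^2|<\frac1n.
\]
Summing over $k$ and using \eqref{eqSumb}, we find that the integer $\sum_k\sgn b_k$ lies strictly between $0$ and $1$. This contradiction shows that $\xi>\kappa\nu^{3/2}$.
\end{proof}

\section{Stability of Rotating States}\label{SecStability}

\subsection{The Lyapunov function.}
From \eqref{eqszw} and $\sum_kz_k=0$ we get
\begin{equation}\label{eqxi}
\frac d{dt}\xi^2=-4a|p|^2+2a\sum_ks_k|w_k|^2=-4a|p|^2+\mco(\eta\xi^2).
\end{equation}
The dissipation here involves only the components $p_k$. To reach the others, we add a correction. For a constant $K$, let
\begin{equation}\label{eqL}
L=K\xi^2+\Phi,\qquad \Phi=\sum_k\Big(\frac a4s_k^2-as_kq_k-p_kq_k\Big).
\end{equation}

\begin{proposition}\label{PropLyapunov}
There are $K>0$ and $\eta_0\in(0,\eta_1]$, depending only on $n$ and $a$, such that in the region $\eta\le\eta_0$
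\[
c\eta^2\le L\le C\eta^2\qquad\text{and}\qquad \dot L\le-\tfrac12\xi^2.
\]
\end{proposition}

\begin{proof}
By $\dot s_k=-2p_k$ and \eqref{eqq},
\[
\frac d{dt}\Big(\frac a4s_k^2-as_kq_k\Big)=\ip{ias_kv_k}{z_k}+2ap_kq_k-a^2s_k^2q_k.
\]
By \eqref{eqBalance}, $ias_kv_k=-V+iw_k-z_k$, and $V$ drops out on summation because $\sum_kz_k=0$. By Lemma \ref{LemmaLoj}, $s_k^2q_k=\mco(\eta^2\xi)=\mco(\eta^{1/2}\xi^2)$. Therefore
\begin{equation}\label{eqFirst}
\frac d{dt}\sum_k\Big(\frac a4s_k^2-as_kq_k\Big)=-|z|^2+\sum_k\ip{iw_k}{z_k}+\mco(|p|\xi+\eta^{1/2}\xi^2).
\end{equation}

For the remaining term of $\Phi$, \eqref{eqp} and \eqref{eqq} give
\[
\frac d{dt}(p_kq_k)=q_k^2-q_k\ip{v_k}{z_k}+\mco(|p|\xi+\xi^3).
\]
Since $(1-s_k)w_k=(p_k+iq_k)v_k$, we have
\[
(1-s_k)|w_k|^2=p_k^2+q_k^2,\qquad (1-s_k)\ip{iw_k}{z_k}=p_k\ip{iv_k}{z_k}-q_k\ip{v_k}{z_k}.
\]
It follows that
\begin{equation}\label{eqSecond}
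\frac d{dt}\sum_kp_kq_k=|w|^2+\sum_k\ip{iw_k}{z_k}+\mco(|p|\xi+\eta\xi^2).
\end{equation}

Subtracting \eqref{eqSecond} from \eqref{eqFirst} gives $\dot\Phi=-\xi^2+\mco(|p|\xi+\eta^{1/2}\xi^2)$. Together with \eqref{eqxi}, this yields a constant $C_1$, independent of $K$, such that
\begin{align*}
\dot L&\le-\xi^2-4aK|p|^2+C_1|p|\xi+C_1(1+K)\eta^{1/2}\xi^2\\
&\le-\tfrac34\xi^2-(4aK-C_1^2)|p|^2+C_1(1+K)\eta^{1/2}\xi^2.
\end{align*}
Also, $|s_kq_k|\le\frac18s_k^2+2q_k^2$ shows that $\frac a8|s|^2-C_2\xi^2\le\Phi\le C_2\eta^2$ for a constant $C_2$. It remains to choose $K=\max\{C_1^2/(4a),\,C_2+1\}$, and then $\eta_0\le\eta_1$ with $C_1(1+K)\eta_0^{1/2}\le\frac14$.
\end{proof}

\subsection{Stability and convergence.}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The polynomials $s,w,z$ vanish on rotating states, where $|x_k|=|v_k|=1$. Hence $\eta(0)\le C\delta$ if $\delta_0\le1$. As long as $\eta\le\eta_0$, Proposition \ref{PropLyapunov} shows that $L$ does not increase, so $\eta(t)\le C\delta$. If $\delta_0$ is small, $\eta$ therefore never reaches $\eta_0$. In particular the velocities stay bounded, and the solution exists for all $t\ge0$.

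By Lemma \ref{LemmaLoj}, $L^{3/4}\le C\eta^{3/2}\le C\xi$. Thus, while $L>0$,
\[
-\frac d{dt}L^{1/4}\ge\frac{\xi^2}{8L^{3/4}}\ge c\,\xi,\qquad
\frac d{dt}L^{-1/2}\ge\frac{\xi^2}{4L^{3/2}}\ge c.
\]
If $L$ reaches zero, then $L$ and $\xi$ vanish from that time on. In either case, integration gives
\begin{equation}\label{eqLength}
\int_t^\infty\xi(t')\,dt'\le CL(t)^{1/4}\le C\min\Big\{\sqrt\delta,\ \frac1{\sqrt t}\Big\}.
\end{equation}
In particular $\eta(t)\to0$.

To return to positions, we give each agent a center $g_k$ and a phase factor $u_k$, as in the guiding-center description of a charged particle:
\[
g_k=r_k+iv_k,\qquad u_k=-ie^{-it}v_k.
\]
Then
\begin{equation}\label{eqRecover}
r_k=g_k+u_ke^{it},\qquad \dot r_k=iu_ke^{it},
\end{equation}
and by hypothesis $g_k(0)=R_0+\mco(\delta)$ and $u_k(0)=e^{i\theta_{0,k}}+\mco(\delta)$. The derivatives $\dot g_k=iw_k$ and $\dot u_k=-ie^{-it}w_k$ have modulus at most $\xi$. By \eqref{eqLength},
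\[
|g_k(t)-R_0|+|u_k(t)-e^{i\theta_{0,k}}|\le C\sqrt\delta\qquad\text{for all }t\ge0.
\]
In view of \eqref{eqRecover}, this proves that $\dist_t(r,r^*)\le C\sqrt\delta$.

By \eqref{eqLength} again, $g_k$ and $u_k$ have limits $g_k^\infty$ and $u_k^\infty$, which obey the same bound. Let $t\to\infty$ in the identities
\[
g_k-\frac1n\sum_mg_m=iz_k,\qquad |u_k|^2=1-s_k,\qquad \Big|\sum_ku_k\Big|=n|V|.
\]
Since $z$, $s$ and $V$ are $\mco(\eta)$, the $g_k^\infty$ have a common value $R_\infty$, and the $u_k^\infty$ are unit vectors $e^{i\theta_{\infty,k}}$ with zero sum. So $r_k^\infty=R_\infty+e^{i\theta_{\infty,k}}e^{it}$ is a rotating state, and \eqref{eqLength} and \eqref{eqRecover} give
\begin{equation}\label{eqDist}
\dist_t(r,r^\infty)\le CL(t)^{1/4}\le C/\sqrt t.
\end{equation}
This completes the proof.
\end{proof}

\section{Rates of Convergence}\label{SecRates}

In this section $r$ and $r^\infty$ are as in Theorem \ref{ThmMain}, with $\delta_0$ decreased if necessary. By \eqref{eqDist}, the convergence is exponential whenever $L$ decays exponentially.

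\begin{proposition}
If $r^\infty$ is non-degenerate, then $\dist_t(r,r^\infty)$ decays exponentially. If $n$ is odd, then $\dist_t(r,r^\infty)\le Ce^{-ct}$, with constants depending only on $n$ and $A$.
\end{proposition}

\begin{proof}
It suffices to bound $|V|$ by a constant multiple of $\xi$. Indeed, by \eqref{eqV} and Proposition \ref{PropLyapunov}, $L$ is then bounded by a constant multiple of $-\dot L$.

If $r^\infty$ is non-degenerate, the angle between some two velocities tends to a limit that is not a multiple of $\pi$. The estimates $\ip V{v_k}=\mco(\xi)$ for these two agents give the required bound for large $t$.

Let $n$ be odd, and suppose that $\xi<\kappa|V|$ at some time. If $\kappa$ and $\delta_0$ are small in terms of $n$ and $a$, the first formula in \eqref{eqb} gives $|\sgn b_k-b_k|\le|1-b_k^2|<1/n$ for all $k$. By \eqref{eqSumb}, $|\sum_k\sgn b_k|<1$, which is impossible for an odd number of signs. Hence $|V|\le\xi/\kappa$ for all $t\ge0$.
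\end{proof}

\begin{proposition}
If $r^\infty$ is degenerate, then either $\dist_t(r,r^\infty)$ decays exponentially, or it lies between two positive multiples of $1/\sqrt t$ for all large $t$. For every even $n\ge4$, the second case occurs for initial conditions arbitrarily close to those of a degenerate rotating state.
\end{proposition}

\begin{proof}
Let $(x^\infty,v^\infty)$ be the solution of \eqref{eqxv} that corresponds to $r^\infty$, and put
\[
D=|x-x^\infty|^2+|v-v^\infty|^2\le C\dist_t(r,r^\infty)^2.
\]
If $D$ vanishes at some time, then $L\equiv0$ by uniqueness for \eqref{eqxv}. So assume that $D>0$. By \eqref{eqxv},
\begin{equation}\label{eqD}
\dot D=2a\sum_ks_k\ip{v_k}{v_k-v_k^\infty}=a\sum_ks_k\big(|v_k-v_k^\infty|^2-s_k\big)=\mco(L+D^2).
\end{equation}

We claim that $|s|=\mco(\xi+D)$. Write $v_k^\infty=\sigma_k\omega$, where $|\omega(t)|=1$, $\sigma_k=\pm1$ and $\sum_k\sigma_k=0$. Since $s_k=\mco(\sqrt D)$, identity \eqref{eqBalance} gives $a\sigma_ks_k\omega=iV+\mco(\xi+D)$. Hence $\ip V\omega=\mco(\xi+D)$, and the numbers $\sigma_ks_k$ differ from one another by $\mco(\xi+D)$. Their sum is also $\mco(\xi+D)$, because
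\[
\sum_k\sigma_ks_k=\sum_k\sigma_k\big(2-2\sigma_k\ip{v_k}\omega-|v_k-v_k^\infty|^2\big)=-2n\ip V\omega+\mco(D).
\]
This proves the claim. Thus $L\le C(\xi^2+D^2)$, and so
\[
\dot L\le-c_0L+C_0D^2
\]
with $c_0,C_0>0$ depending only on $n$ and $a$.

Fix any $M\ge2C_0/c_0$. If $L>MD^2$ for all large $t$, then eventually $\dot L\le-c_0L/2$, and the convergence is exponential. Otherwise $L\le MD^2$ at arbitrarily large times. Whenever $L=MD^2$, we have by \eqref{eqD}
\[
\frac d{dt}(L-MD^2)\le-C_0D^2+CM(M+1)D^3,
\]
which is negative if $D$ is below a threshold $D_M>0$. So the inequality $L\le MD^2$ persists as long as $D<D_M$. Since $D\to0$, it holds for all large $t$. Then \eqref{eqD} gives $\frac d{dt}D^{-1}\le C(M+1)$, so $D$ is eventually at least a positive multiple of $1/t$. Together with \eqref{eqDist}, this proves the dichotomy.

Finally, let $n=2N\ge4$. For small $\tau>0$, take $r_k(0)=-iv_k(0)$ and
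\[
v(0)=(\underbrace{1,\dots,1}_{N},\,-e^{i\tau},\,-e^{-i\tau},\,\underbrace{-1,\dots,-1}_{N-2}).
\]
These data are within $\mco(\tau)$ of a degenerate rotating state. At $t=0$ we have $s=z=0$ and $w_k=-iV=\mco(\tau^2)$, so $L(0)\le C\tau^4$. By uniqueness, the first $N$ agents coincide for all time. Their limiting phase factors are therefore equal, and since all $n$ factors add up to zero, the other $N$ are opposite to them. Thus $r^\infty$ is degenerate and $v_{N+1}^\infty=v_{N+2}^\infty$, whence $D(0)\ge2\sin^2\tau$. So $L(0)\le MD(0)^2$ for some $M\ge 2C_0/c_0$ independent of $\tau$. By \eqref{eqDist}, $D(t)\le C\tau^2<D_M$ for all $t\ge0$ if $\tau$ is small. Hence $L\le MD^2$ for all $t\ge0$, and the second case occurs.
\end{proof}

\end{document}
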